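\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[lemma]{Problem}
\newtheorem{rem}[lemma]{Remark}

\newcommand\cp{\sim_p}
\newcommand\co{\sim_o}
\newcommand\con{\sim_c}
\newcommand\ctr{\sim_{tr}}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\sm{\setminus}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ima{im}

\title{Embedding Theorems for Conjugacy in Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higman, Neumann and Neumann proved that every group embeds in a group in which
elements of equal order are conjugate. We prove a theorem of this kind for all
semigroups. The order is replaced by three invariants: period, ascent and
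descent. Every semigroup embeds, with these invariants unchanged, in a regular
semigroup in which $a=uv$, $b=vu$ is solvable exactly when $a$ and $b$ have the
same period and their ascents and descents differ by at most one. We also
determine which semigroups embed in a semigroup in which these equations are
always solvable. This addresses a problem of Ara\'ujo, Kinyon, Konieczny and
Malheiro. Finally, we show that a finitely generated semigroup with one primary
conjugacy class is a finite rectangular band, and we decide when two elements of
a finite semigroup become trace conjugate in a finite extension.

\smallskip
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 20M10, 20M20, 20M30.
\end{abstract}

\section{Introduction and preliminaries}\label{sint}

Two elements that are not conjugate in a semigroup may become conjugate in a
larger one. An \emph{obstruction} to conjugacy is a property of the pair that
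prevents this. For groups, the only obstruction is a difference of orders, by a
theorem of Higman, Neumann and Neumann \cite{HNN}. They also embedded every
torsion-free group in a group with two conjugacy classes, and Osin \cite{Osin}
showed that for a countable group the extension can be taken finitely generated.
The subject of this paper is the corresponding theory for semigroups.

We first fix notation. For a semigroup $S$, we write $S^1$ for $S$ with a
\emph{new} identity adjoined, even if $S$ is a monoid, and we put $a^0=1$. Maps
act on the right. An \emph{extension} of $S$ is a semigroup containing $S$. For
$a,b\in S$, let
\[
a\cp b\iff\exists_{u,v\in S^1}\ a=uv\text{ and }b=vu,
\]
and let $\cp^*$ be the transitive closure of $\cp$. Ara\'ujo, Kinyon, Konieczny
and Malheiro \cite{AKKM} compared this \emph{primary conjugacy} with three other
notions; see \cite{ABKKMM,Mesyan} for later work. Of these, $a\co b$ means that
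$ag=gb$ and $bh=ha$ for some $g,h\in S^1$, and $\con$ is a refinement of $\co$
that agrees with it when $S$ has no zero. Trace conjugacy $\ctr$ is defined on
the elements having a power in a subgroup. If $a^\omega$ is the identity of that
subgroup, then by \cite[Thm.~4.5]{AKKM},
\begin{equation}\label{etr}
a\ctr b\iff aa^\omega\cp bb^\omega .
\end{equation}

The \emph{period} $\pi(a)$ is the least $k\ge1$ such that $a^{n+k}=a^n$ for some
$n$. The \emph{ascent} and \emph{descent} of $a$ in $S$ are
\[
r(a)=\min\{n\ge1:a^n\in a^{n+1}S^1\},\qquad
l(a)=\min\{n\ge1:a^n\in S^1a^{n+1}\}.
\]
Each of the three is $\infty$ if there is no such integer. We call
$(r(a),l(a),\pi(a))$ the \emph{type} of $a$. The names come from linear algebra:
in $\End(V)$, the ascent and descent are the least $n\ge1$ with
$\ker a^n=\ker a^{n+1}$ and with $\ima a^n=\ima a^{n+1}$, respectively. We say
that $a$ and $b$ are \emph{adjacent} if
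\[
\pi(a)=\pi(b),\qquad r(a)\le r(b)+1,\quad r(b)\le r(a)+1,\qquad
l(a)\le l(b)+1,\quad l(b)\le l(a)+1,
\]
where $\infty+1=\infty$. It is easy to see that $a\cp b$ implies adjacency; for
matrices this is part of Flanders' theorem \cite{Flanders}. This gives
obstructions with no counterpart in groups. For example, the two generators of
the bicyclic monoid have infinite order, but their types are $(1,\infty,\infty)$
and $(\infty,1,\infty)$ in every extension, so they are never $\cp^*$-related.

The usual tool for making elements conjugate is amalgamation, which fails for
semigroups in general. Howie \cite{Howie} obtained a Higman--Neumann--Neumann
theorem for unitary subsemigroups, and Hall \cite{Hall} and Renshaw
\cite{Renshaw} developed amalgamation under extension hypotheses on
representations. Here no assumption is made on how $\langle a\rangle$ and
$\langle b\rangle$ sit in $S$.

In \S\ref{sext}, we prove our main result: every semigroup embeds, with types
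preserved, in a regular semigroup in which $\cp$ \emph{is} adjacency
(Theorem~\ref{tmain}). For regular semigroups and epigroups, this gives all
obstructions to each of the four conjugacies. In \S\ref{sfin}, we settle the same
question for trace conjugacy when the extension is required to be finite.

In \S\ref{suni}, we turn to semigroups in which $\cp$ is universal. Such a
semigroup is simple, and it is a rectangular band if it has an idempotent
\cite[Thm.~5.10]{AKKM}. Problem~6.8 of \cite{AKKM} asks for a description of
those without idempotents; no example is given there. We show that they fall into
three families, all nonempty, and we characterize their subsemigroups
(Theorem~\ref{tuni}). We do not classify them up to isomorphism. Indeed, every
semigroup turns out to divide one of them. In \S\ref{sfg}, we show that none of
them is finitely generated, and \S\ref{spro} records what remains open.

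\section{Conjugacy in extensions}\label{sext}

We begin with some elementary facts. Part (1) below goes back to Drazin
\cite{Drazin}, and part (3) is the calculation by which Williams \cite{Williams}
passed from strong shift equivalence to shift equivalence.

\begin{lemma}\label{lbas}
Let $a,b$ be elements of a semigroup $S$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $r(a)$ and $l(a)$ are finite, then they are equal and $a^{r(a)}$ lies in
a subgroup. If $\pi(a)$ is finite, then both are equal to the index of $a$.
\item If $a\cp b$, then $a$ and $b$ are adjacent.
\item If $a\cp^*b$, then $a^m\cp b^m$ for some $m\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $r,l,\pi$ for the invariants of $a$. If $a^r=a^{r+1}x$, then
$a^r=a^Nx^{N-r}$ for all $N\ge r$. If also $a^l=ya^{l+1}$, then for large $N$ we
get $a^r=ya^{N+1}x^{N-r}=ya^{r+1}$. Thus $l\le r$, and $r\le l$ by symmetry. Now
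$a^r\,\mathcal H\,a^{2r}$, so $a^r$ lies in a subgroup. If $\pi$ is finite, then
$r$ and $l$ are at most the index, while $a^{r+\pi}=a^{N+\pi}x^{N-r}=a^r$ for
large $N$.

(2) Let $a=uv$ and $b=vu$, so that $a^{n+1}=ub^nv$ for all $n$. Then $b^{n+k}=b^n$
implies $a^{n+1+k}=a^{n+1}$, and $b^n=b^{n+1}x$ implies
$a^{n+1}=ub^{n+2}x^2v=a^{n+2}ux^2v$. The rest follows by symmetry.

(3) Let $a_0=a$, $a_m=b$, $a_{i-1}=u_iv_i$ and $a_i=v_iu_i$ for $1\le i\le m$. Put
$u=u_1\cdots u_m$ and $v=v_m\cdots v_1$. Since $a_{i-1}u_i=u_ia_i$, induction
gives $uv=a^m$ and $vu=b^m$.
\end{proof}

We will use two results from model theory. For a $\CC[t]$-module $V$, a
polynomial $p=t-\lambda$ with $\lambda\in\CC$, and $n\ge0$, put
\[
K_n(p)=Vp^n\cap\ker p,\qquad U_n(p)=K_n(p)/K_{n+1}(p),\qquad
Q_n(p)=Vp^n/Vp^{n+1}.
\]
\begin{enumerate}[label=(M\arabic*)]
\item Suppose that two $\CC[t]$-modules have the same annihilator, and that each
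of the spaces $K_n(p)$, $U_n(p)$, $Q_n(p)$ is either zero for both modules or
infinite-dimensional for both. Then the modules are elementarily equivalent. This
is a case of Szmielew's theorem, as extended to Dedekind domains by Eklof and
Fisher \cite{EF}; see also \cite{Ziegler}.
\item Every infinite structure has a \emph{special} elementary extension. Reducts
of special structures are special, and elementarily equivalent special structures
of the same cardinality are isomorphic \cite[\S5.1]{CK}.
\end{enumerate}

In the regular representation of a finite group, elements of equal order act as
similar operators. The next theorem provides such a representation for any
semigroup. It is at the opposite extreme from Steinberg's linear conjugacy
\cite{Steinberg}, which asks for similarity in \emph{all} representations of a
finite semigroup.

\begin{theorem}\label{trep}
Every semigroup $S$ has a type-preserving embedding in $\End(V)$, for some
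infinite-dimensional complex vector space $V$, such that two elements of $S$ are
similar as operators if and only if they have the same type.
\end{theorem}
\begin{proof}
Let $A=\CC[S^1]$, and let $W$ be the direct sum of countably infinitely many
copies of $A/I$ for each right ideal $I$ of $A$. This is a faithful $A$-module.
For $a\in S$, let $W_a$ be the $\CC[t]$-module $W$ in which $t$ acts as $a$. Each
of its spaces $K_n(p)$, $U_n(p)$, $Q_n(p)$ is zero or infinite-dimensional. We
show that the type $(r,l,\pi)$ of $a$ decides which. Looking at the class of
$p(a)^n$ in $A/p(a)^{n+1}A$, we see that
\begin{equation}\label{eulm}
p(a)^n\notin Ap(a)^{n+1}+p(a)^{n+1}A\quad\Longrightarrow\quad U_n(p)\ne0 .
\end{equation}

Suppose first that $p=t$. If $n\ge r$, then $a^n\in a^{n+1}S^1$, so $K_n(t)=0$. If
$n<r$, then the class of $a^n$ in $A/a^{n+1}A$ is a nonzero element of $K_n(t)$.
Similarly, $Q_n(t)=0$ if $n\ge l$, and the summand $A$ shows that $Q_n(t)\ne0$ if
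$n<l$. Thus $U_n(t)=0$ if $n\ge\min(r,l)$. The space $Aa^{n+1}+a^{n+1}A$ has basis
$S^1a^{n+1}\cup a^{n+1}S^1$, so \eqref{eulm} gives $U_n(t)\ne0$ if $n<\min(r,l)$.

Now let $p=t-\lambda$ with $\lambda\ne0$. If $\pi$ is finite, then the annihilator
of $W_a$ is generated by $t^r(t^\pi-1)$, which is not divisible by $p^2$. Hence
the three spaces are nonzero precisely when $n=0$ and $\lambda^\pi=1$.

If $\pi=\infty$, then the annihilator is zero. Define a linear map
$\varepsilon:A\to\CC[t,t^{-1}]$ on $s\in S^1$ by
\[
\varepsilon(s)=\begin{cases}
t^{k-i-j}&\text{if }a^isa^j=a^k\text{ for some }i,j,k\ge0,\\
0&\text{otherwise.}
\end{cases}
\]
If also $a^{i'}sa^{j'}=a^{k'}$, then $a^{k+i'+j'}=a^{k'+i+j}$, so $\varepsilon$ is
well defined. If one of $s$, $as$, $sa$ satisfies a relation of this form, then so
do the other two, and hence $\varepsilon(as)=\varepsilon(sa)=t\varepsilon(s)$ for
all $s$. Thus $\varepsilon$ maps $Ap(a)^{n+1}+p(a)^{n+1}A$ into the ideal
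generated by $p^{n+1}$, while $\varepsilon(p(a)^n)=p^n$. By \eqref{eulm},
$U_n(p)\ne0$ for all $n$, and so $K_n(p)$ and $Q_n(p)$ are nonzero too.

By (M1), $W_a$ and $W_b$ are elementarily equivalent whenever $a$ and $b$ have the
same type. Let $V$ be a special elementary extension of the $A$-module $W$. By
(M2), its reducts $V_a$ and $V_b$ are then isomorphic; that is, $a$ and $b$ are
similar on $V$. The module $V$ is faithful, so periods are preserved. The
conditions $K_n(t)=0$ and $Q_n(t)=0$ are first order, and they say that
$\ker a^n=\ker a^{n+1}$ and $\ima a^n=\ima a^{n+1}$. Hence each $a\in S$ has the
same type in $\End(V)$ as in $S$. In particular, similar elements have the same
type.
\end{proof}

\begin{theorem}\label{tmain}
Every semigroup $S$ has a type-preserving embedding in a regular semigroup $T$,
with $|T|\le|S|+\aleph_0$, such that for all $a,b\in T$:
\begin{enumerate}[label=\textup{(\arabic*)}]
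\item $a\cp b$ if and only if $a$ and $b$ are adjacent;
\item $a\cp^*b$ if and only if $\pi(a)=\pi(b)$, the ascents of $a$ and $b$ are
both finite or both infinite, and the same is true of their descents.
\end{enumerate}
Thus $T$ has one $\cp^*$-class for each finite period, and four other classes.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{trep} repeatedly to obtain
$S=S_0\subseteq S_1\subseteq S_2\subseteq\cdots$, where $S_{i+1}=\End(V_i)$, and
let $T$ be the union. Then $T$ is regular, and an element has the same type in $T$
as in each $S_i$ containing it. If $Z\ne0$ is a space of at most countable
dimension, then $V_i$ is a direct sum of copies of $Z$. So $\End(Z)$ embeds in
$S_{i+1}$ with types preserved.

Let $a,b\in S_i$ be adjacent. We claim that there are $u,v\in S_{i+1}$ such that
$uv$ has the type of $a$ and $vu$ has the type of $b$. If the types are equal,
take $u=a$ and $v=\mathrm{id}$. Otherwise, by Lemma~\ref{lbas}(1) and symmetry, we
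may assume that there is an $n\ge1$ such that each finite one of $r(a),l(a)$
equals $n+1$, and the corresponding invariant of $b$ equals $n$. Choose an
operator $c$ as follows:
\begin{itemize}
\item if $r(a)$ and $l(a)$ are finite, a nonzero scalar of multiplicative order
$\pi(a)$;
\item if only $r(a)$ is finite, an injective nonsurjective operator on a space of
countable dimension;
\item if only $l(a)$ is finite, a surjective noninjective operator on such a
space.
\end{itemize}
On a space with basis $e_0,\dots,e_n$, let $J$ be the shift
$e_0\mapsto e_1\mapsto\cdots\mapsto e_n\mapsto0$, and let $f$ kill $e_0$ and fix
the other $e_j$. Then $Jf=J$ is nilpotent of index $n+1$, and $fJ$ is nilpotent of
index $n$. So $u=c\oplus J$ and $v=\mathrm{id}\oplus f$ prove the claim.

By Theorem~\ref{trep}, there are units $g,h$ of $S_{i+2}$ with $a=g^{-1}uvg$ and
$b=h^{-1}vuh$. Hence
\[
a=(g^{-1}uh)(h^{-1}vg)\quad\text{and}\quad b=(h^{-1}vg)(g^{-1}uh).
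\]
Together with Lemma~\ref{lbas}(2), this proves (1). The operators above and their
direct sums realize in $T$ every type permitted by Lemma~\ref{lbas}(1), so (2)
follows from (1).

To bound the cardinality, start from $S$ and one element of each type. Close this
set under products and under choices of inverses, of solutions of $a^n=a^{n+1}x$
and $a^n=xa^{n+1}$, and of solutions of $a=uv$, $b=vu$, whenever these exist in
$T$. The resulting subsemigroup has all the stated properties.
\end{proof}

In particular, adjacent elements of any semigroup are $\cp$-related in some
extension. The converse holds for a class that includes all regular semigroups and
all epigroups.

\begin{cor}\label{cobs}
Suppose that every element of $S$ has a regular power, and let $a,b\in S$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $a\cp b$ in some extension if and only if $a$ and $b$ are adjacent
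in $S$.
\item We have $a\cp^*b$ in some extension if and only if the condition of
Theorem~\textup{\ref{tmain}(2)} holds in $S$.
\item If $a$ and $b$ have powers in subgroups, then $a\ctr b$ in some extension if
and only if $\pi(a)=\pi(b)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $S\subseteq T$ and $a^n\in a^{n+1}T^1$. Choose $N>n$ and $z\in S$ with
$a^Nza^N=a^N$. Since $a^n\in a^NT^1$, we have $a^n=a^Nza^n\in a^{n+1}S^1$. By this
and its dual, types are the same in every extension of $S$. Now (1) and (2) follow
from Lemma~\ref{lbas}(2) and Theorem~\ref{tmain}. Part (3) follows from (1) and
\eqref{etr}, since $aa^\omega$ has type $(1,1,\pi(a))$.
\end{proof}

\begin{rem}
There are no obstructions to $\co$ or $\con$. Adjoin to $S$ a two-element left
zero semigroup $L$, with $sz=zs=z$ for $s\in S$ and $z\in L$. The result has no
zero, and $az=zb$ for all $a,b\in S$ and $z\in L$.
\end{rem}

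\section{Trace conjugacy in finite extensions}\label{sfin}

Among finite semigroups there is a further obstruction. Hall and Putcha \cite{HP}
proved that two regular elements of a finite semigroup are $\mathcal J$-related in
some finite extension if and only if their $\mathcal J$-classes are equal or
incomparable. We show that this is the only new obstruction to $\ctr$. Linear
representations were applied to finite embedding problems by Okni\'nski and Putcha
\cite{OP}.

\begin{theorem}\label{tfin}
Elements $a,b$ of a finite semigroup $S$ are trace conjugate in some finite
extension if and only if $\pi(a)=\pi(b)$ and the $\mathcal J$-classes of
$a^\omega$ and $b^\omega$ in $S$ are equal or incomparable.
\end{theorem}
\begin{proof}
Put $e=a^\omega$ and $f=b^\omega$. Suppose that $ae=uv$ and $bf=vu$ in a finite
extension. Then $a$ and $b$ have the same period $\pi$. Also
$e=(uv)^{2\pi}=uf(vu)^{\pi-1}v$, and symmetrically, so $e\,\mathcal J\,f$ there.
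Necessity now follows from \cite{HP}.

Conversely, let $k$ be a finite field of characteristic greater than $|S|$. Let
$G_e$ be the maximal subgroup and $R_e$ the $\mathcal R$-class of $e$. Make
$k[R_e]$ a right $S$-module by treating products outside $R_e$ as zero. For a
$kG_e$-module $W$, the induced module $W'=W\otimes_{kG_e}k[R_e]$ satisfies
$W'e\cong W$, since $R_e\cap Se=G_e$. Moreover, $W's=0$ whenever
$e\notin S^1sS^1$.

Start with the faithful module $k[S^1]$. By Maschke's theorem, adding a suitable
$W'$ produces a finite-dimensional faithful module $M$ for which $Me$ is a free
$kG_e$-module, of any sufficiently large rank we choose. If $e\,\mathcal J\,f$,
write $e=xy$ and $f=yx$ with $x,y$ mutually inverse. Then $m\mapsto mx$ is an
isomorphism $Me\to Mf$ compatible with the isomorphism $g\mapsto ygx$ from $G_e$
to $G_f$. If the two $\mathcal J$-classes are incomparable, add a module induced
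from $G_f$ as well. The modules added for $e$ and for $f$ are killed by $f$ and by
$e$, respectively, so the two choices are independent.

In both cases we can therefore arrange that $Me$ and $Mf$ have equal dimension and
are free over $kG_e$ and $kG_f$. Then $ae$ kills $\ker e$ and permutes a basis of
$Me$ in cycles of length $\pi(a)$, and likewise for $bf$. Hence $ae$ and $bf$ are
similar, and $a\ctr b$ in the finite semigroup $\End(M)$ by \eqref{etr}.
\end{proof}

\section{Semigroups in which primary conjugacy is universal}\label{suni}

The semigroup of Theorem~\ref{tmain} contains elements of every type. To obtain a
single class, we have to control the new elements as well as the old ones.
Consider the following conditions on a semigroup $S$.
\begin{itemize}
\item[(N)] $xy\ne x$ and $yx\ne x$ for all $x,y\in S$.
\item[(R)] $S$ has no idempotents, and $yxz=y'xz$ implies $yx=y'x$, for all
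$x,z\in S$ and $y,y'\in S^1$.
\item[(L)] $S$ has no idempotents, and $zxy=zxy'$ implies $xy=xy'$, for all
$x,z\in S$ and $y,y'\in S^1$.
\end{itemize}
Under each of them, all elements have infinite order. The aim of this section is
to prove the following.

\begin{theorem}\label{tuni}
A semigroup embeds in a semigroup in which $\cp$ is universal if and only if it is
a rectangular band or satisfies one of \textup{(N)}, \textup{(R)}, \textup{(L)}.
The extension can be chosen to satisfy the same condition.
\end{theorem}

We start with necessity.

\begin{lemma}\label{lasc}
If $x=xy$ and $y\cp^*x^2$ in a semigroup $S$, then some element of $S$ has
ascent~$1$.
\end{lemma}
\begin{proof}
Since $x^m=x^my^m$ for all $m\ge1$, Lemma~\ref{lbas}(3) allows us to assume that
$y=uv$ and $x^2=vu$. For $c=ux$, we have $c^2xv=ux\cdot ux^2v=uxy^2=c$.
\end{proof}

\begin{prop}\label{ptri}
Let $T$ be a semigroup without idempotents in which $\cp$ is universal. Then
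exactly one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ satisfies \textup{(N)};
\item $T$ is a union of minimal right ideals, and satisfies \textup{(R)};
\item $T$ is a union of minimal left ideals, and satisfies \textup{(L)}.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $x=xy$ has a solution in $T$. By Lemmas~\ref{lasc} and~\ref{lbas}(2),
all elements of $T$ have finite ascent. We now use a standard argument (compare
\cite{BC}). Let $x,z\in T$. Since $T$ is simple \cite[Thm.~5.10]{AKKM}, we have
$x=sxzt$ with $s,t\in T^1$. Choose $n$ and $w$ with $(zt)^n=(zt)^{n+1}w$. Then
\[
x=s^nx(zt)^n=s^nx(zt)^n\cdot ztw=xz\cdot tw.
\]
So $x\in xzT^1$ for all $x,z$, which gives (b). Dually, a solution of $x=yx$ gives
(c), and otherwise (a) holds.

In case (b), $x\in x^2T^1$ for all $x$, and in case (c), $x\in T^1x^2$. Each
excludes (a), and together they would produce an idempotent by
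Lemma~\ref{lbas}(1).
\end{proof}

For sufficiency, we make one pair conjugate at a time. Under (R), we use
transformations of the kind found in the Baer--Levi and Croisot--Teissier
semigroups \cite[Ch.~8]{CP}. Related cancellation laws appear in Cohn's embedding
theorem for semigroups with one-sided division \cite{Cohn}. Recall that an
injective transformation splits into cycles, right rays and double rays. The
initial points of the right rays are the points outside its image.

\begin{prop}\label{pR}
If $S$ satisfies \textup{(R)} and $a,b\in S$, then $a\cp b$ in some extension
satisfying \textup{(R)}.
\end{prop}
\begin{proof}
Note that $yz\ne z$ for $y,z\in S$: otherwise $y\cdot yz=1\cdot yz$, and so
$y^2=y$.

For $c\in\{a,b\}$ and $k\ge0$, define an equivalence relation on
$(\ZZ/k\ZZ)\times S^1$ by identifying $(i,s)$ with $(j,s')$ when $c^ms=c^ns'$ for
some $m,n\ge0$ with $m-n\equiv i-j\pmod k$. The quotient $Z(c,k)$ is an $S$-set
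under right multiplication in the second coordinate. The points $(i,1)$ are
distinct, and $c$ maps $(i,1)$ to $(i+1,1)$. They form a cycle of length $k$, or a
double ray if $k=0$.

Let $\kappa=|S|$, and let $X$ be the disjoint union of $\kappa$ copies of $S^1$
and $\kappa$ copies of each $Z(c,k)$. This is a faithful $S$-set of cardinality
$\kappa$. By (R), each $z\in S$ is injective on $Xx$ for every $x\in S$. Let $F$
consist of the identities of the copies of $S^1$. A point of $F$ lies in no set
$Xx$, and by the first paragraph it is alone in its kernel class for every
$z\in S$. Split $F$ into two sets $F_0,F_1$ of cardinality $\kappa$, and put
\[
U=Xb\cup F_1,\qquad V=Xa\cup F_1 .
\]
Every element of $S$ is injective on $U$ and on $V$.

For $c\in\{a,b\}$, the injective map $c:Xc\to Xc$ has $\kappa$ cycles of each
length and $\kappa$ double rays. Each point of $Fc$ is the initial point of a
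right ray. Call a right ray \emph{good} if it starts in $F_1c$, and \emph{bad}
otherwise. There are $\kappa$ rays of each kind. Hence there is a bijection
$\theta:Xa\to Xb$ with $a\theta=\theta b$ on $Xa$ that takes good rays to bad rays
and bad rays to good rays.

Define injections $\alpha:Xa\to Xb$ and $\beta:Xb\to Xa$ by
\[
\alpha=\begin{cases}\theta b&\text{on good rays,}\\ \theta&\text{elsewhere,}\end{cases}
\qquad
\beta=\begin{cases}\theta^{-1}&\text{on bad rays,}\\ \theta^{-1}a&\text{elsewhere.}\end{cases}
\]
Then $\alpha\beta=a$ on $Xa$ and $\beta\alpha=b$ on $Xb$. Each of $\alpha,\beta$
misses exactly the initial points of the bad rays, so $\ima\alpha=Ub$ and
$\ima\beta=Va$. We may therefore define transformations of $X$ by
\[
u=a\,\alpha\,(b|_U)^{-1},\qquad v=b\,\beta\,(a|_V)^{-1}.
\]
Since $Xa\subseteq V$, we have $uv=a\alpha\beta(a|_V)^{-1}=a$. Likewise $vu=b$.

Let $S'$ be the semigroup generated by $S\cup\{u,v\}$. The maps $u,v$ have the
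kernels of $a,b$ and have images $U,V$. So every generator is injective on the
image of every generator. The same then holds for all elements of $S'$, which
gives the implication in (R). It also follows that a product of generators has the
kernel of its first factor. Thus, for $e\in S'$ and $f\in F_0$, the point $f$ is
alone in its kernel class and $fe\ne f$. Hence $fe^2\ne fe$, and $S'$ has no
idempotents.
\end{proof}

Condition (N) provides no cancellation, and we build the conjugator in stages. The
method of alternately extending two actions is taken from the theory of amalgams
\cite{Hall,Renshaw}. What has to be shown is that, under (N), it identifies no
points and creates no cycles. If $c$ is a transformation of a set $W$, we call
$U\subseteq W$ \emph{$c$-pure} if $Uc\subseteq U$ and $U\cap Wc^n=Uc^n$ for all
$n$.

\begin{lemma}\label{lext}
Let $S$ satisfy \textup{(N)}, let $b\in S$, and let $X$ be a nonempty $S$-set in
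which no element of $S$ has a fixed point. Suppose that the action of $b$ is
extended to a set $A\supseteq X$, without periodic points, so that $X$ is $b$-pure
in $A$. Then there is an $S$-set $Y\supseteq A$, extending the actions of $S$ on
$X$ and of $b$ on $A$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item no element of $S$ has a fixed point in $Y$, and $X$ is $z$-pure in $Y$ for
every $z\in S$;
\item $A$ is $b$-pure in $Y$;
\item if $p\in A\sm X$, $s\in S$ and $ps\in A$, then there is $e\ge1$ such that
either $ps=pb^e$, or $pb^e\in X$ and $ps\in pb^eS^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the quotient of $A\times S^1$ by the equivalence relation $\approx$
generated by the moves
\[
(pb,s)\leftrightarrow(p,bs)\quad(p\in A),\qquad
(xz,s)\leftrightarrow(x,zs)\quad(x\in X,\ z\in S).
\]
The semigroup $S$ acts on the second coordinate, and $p\mapsto(p,1)$ maps $A$ to
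$Y$ compatibly with the given actions.

For each finite $B\subseteq A$ there is a map $\rho:B\to X$ that fixes $B\cap X$
and satisfies $(pb)\rho=(p\rho)b$ whenever $p,pb\in B$. To see this, first
consider the points of $B\sm X$ whose $b$-orbits enter $X$ at a given point $x$.
Suppose they all do so within $n$ steps. By purity, $x=x'b^n$ with $x'\in X$, and
we send a point that needs $d$ steps to $x'b^{n-d}$. The other points of $B\sm X$
lie in components of the graph of $b$ that miss $X$. As there are no periodic
points, these components carry an integer-valued function $h$ with
$h(pb)=h(p)+1$. We send such a point $p$ to $x_0b^{N+h(p)}$, where $x_0\in X$ is
fixed and $N$ is large.

Given a finite sequence of moves, apply this to the set of first coordinates that
occur. The point $(p\rho)s\in X$ is constant along the sequence. Thus
$(x,1)\approx(x',1)$ with $x,x'\in X$ gives $x=x'$. Similarly,
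$(p,sz^n)\approx(x,1)$ gives $x\in Xz^n$, and $(p,sz)\approx(p,s)$ would give a
fixed point of $z$ in $X$. So $X$ embeds in $Y$ and (1) holds.

Now let $q\in A\sm X$. We claim that for every $(p,s)\approx(q,1)$ there are
$j,e\ge0$ with
\begin{equation}\label{einv}
b^js=b^{j+e},\qquad pb^e=q,\qquad q\in Ab^{j+e}.
\end{equation}
This holds for $(q,1)$. It forces $p\notin X$, so only moves of the first kind
need to be checked. Suppose that $(pb,s)$ satisfies \eqref{einv} with $(j,e)$.
Then $(p,bs)$ satisfies it with $(j-1,e+1)$ if $j\ge1$, and with $(0,e+1)$ if
$j=0$. Conversely, suppose that $(p,bs)$ satisfies it with $(j,e)$. Then $e\ge1$,
since $b^j\cdot bs\ne b^j$ by (N), and $(pb,s)$ satisfies it with $(j+1,e-1)$.
This proves the claim.

If $s=1$ in \eqref{einv}, then $e=0$ and $p=q$. Hence $A$ embeds in $Y$. If
$s=s'b^n$ and $k=j+e$, then $n\le k$, since otherwise
$b^k=(b^js'b^{n-k})b^k$, contrary to (N). So $q\in Yb^n$ implies $q\in Ab^n$.
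With (1), this proves (2).

Finally, let $p,s$ be as in (3). If $q=ps\notin X$, then \eqref{einv} gives
$ps=pb^e$, and $e\ge1$ by (N). If $ps\in X$, take a sequence of moves from $(p,s)$
to $(ps,1)$, and let $(x,s')$ be its first pair with $x\in X$. All moves up to
that pair are of the first kind. So the $b$-orbits of all earlier first
coordinates enter $X$ at $x$. Thus $x=pb^e$ with $e\ge1$, and $ps=xs'$.
\end{proof}

\begin{prop}\label{pN}
If $S$ satisfies \textup{(N)} and $a,b\in S$, then $S$ embeds in
$P=\langle S,u,v\mid uv=a,\ vu=b\rangle$, and $P$ satisfies \textup{(N)}.
\end{prop}
\begin{proof}
Let $X$ be a nonempty $S$-set and $t:U\to V$ a bijection between subsets of $X$.
A \emph{walk} is a sequence of \emph{$S$-steps} $x\to xs$, with $s\in S$, and
\emph{$t$-steps} $x\to xt^{\pm1}$. Call $(X,t)$ \emph{admissible} if
\begin{itemize}
\item $U$ is $a$-pure, $V$ is $b$-pure, and $xat=xtb$ for all $x\in U$;
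\item no closed walk contains an $S$-step.
\end{itemize}
By (N), the $S$-set $S^1$ with the empty bijection is admissible. We show that
every admissible pair $(X,t)$ extends to one in which $t$ has domain $X$.

Extend $t$ injectively to $X$ by sending the points of $X\sm U$ to new points, and
let $A=X\cup Xt$. On the new points, define $(xt)b=(xa)t$. Then $b$ has no
periodic points in $A$. If $(xt)b^n\in X$, then $xa^n\in U$, so $xa^n\in Ua^n$ and
$(xt)b^n\in Vb^n$. Thus $X$ is $b$-pure in $A$. If $x\in X$ and $xb^n\in Xt$, then
$xb^n\in V$, so $xb^n\in Vb^n$. Thus $Xt$ is also $b$-pure in $A$. Let $Y$ be
given by Lemma~\ref{lext}. By parts (1) and (2) of that lemma, $X$ is $a$-pure and
$Xt$ is $b$-pure in $Y$.

Suppose that $(Y,t)$ has a closed walk with an $S$-step. By Lemma~\ref{lext}(1),
the walk also has a $t$-step. After merging consecutive $S$-steps, all its points
lie in $A$. By Lemma~\ref{lext}(3), we may then assume that every $S$-step from a
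point $p\in A\sm X$ is the step $p\to pb$. Replace each new point $xt$ by $x$. The
new $t$-steps disappear. A step $xt\to(xa)t$ from a new point becomes the $S$-step
$x\to xa$, followed by an old $t$-step if $xa\in U$. We obtain a closed walk with
an $S$-step in the original pair, which is a contradiction. So $(Y,t)$ is
admissible.

The definition is symmetric under exchanging $a$ with $b$ and $t$ with $t^{-1}$,
so we can enlarge the image of $t$ in the same way. Start from $S^1$, alternate
the two constructions, and take the union. This gives a faithful $S$-set $\Omega$
with a permutation $t$ such that $at=tb$ and no closed walk contains an $S$-step.
Let $u$ act as $at$ and $v$ as $t^{-1}$. Then $P$ acts on $\Omega$, so $S$ embeds
in $P$. Moreover, a nonempty word in $S\cup\{u,v\}$ has no fixed point unless it
is a power of $v$.

Suppose that $x=xy$ in $P$. Then $y$ fixes the points of $\Omega x$, so $y=v^k$
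with $k\ge1$. This contradicts the existence of the homomorphism $P\to(\ZZ,+)$
that sends $S$ to $0$, $u$ to $-1$ and $v$ to $1$. Condition (N) is self-dual, and
the opposite of $P$ arises from the opposite of $S$ by the same construction, with
$u$ and $v$ exchanged. Hence $x=yx$ has no solution in $P$ either.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{tuni}}]
All four conditions pass to subsemigroups, so necessity follows from
Proposition~\ref{ptri} and \cite[Thm.~5.10]{AKKM}. The latter also shows that
$\cp$ is universal in a rectangular band.

Let $S$ satisfy (N), (R) or (L). Each condition is preserved by unions of chains.
Well-order $S\times S$, and apply Proposition~\ref{pN}, Proposition~\ref{pR} or
its dual to each pair in turn, taking unions at limit stages. We obtain an
extension $S_1$, satisfying the same condition, in which any two elements of $S$
are $\cp$-related. Repeat this to get $S\subseteq S_1\subseteq S_2\subseteq\cdots$,
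and take the union.
\end{proof}

\begin{cor}
All three cases of Proposition~\textup{\ref{ptri}} occur. Every left or right
cancellative semigroup without idempotents embeds in a semigroup in which $\cp$ is
universal. Every semigroup is a homomorphic image of a subsemigroup of such a
semigroup.
\end{cor}
\begin{proof}
A one-sided cancellative semigroup without idempotents satisfies (R) or (L). For
any $S$, the direct product of $S$ with the additive semigroup of positive
integers satisfies (N). This gives the last two statements and case (a). The
Baer--Levi semigroup satisfies (R) and contains solutions of $x=xy$, so it
satisfies neither (N) nor (L). Its extension given by Theorem~\ref{tuni} is
therefore in case (b). Case (c) is dual.
\end{proof}

\section{Finitely generated semigroups}\label{sfg}

In view of Osin's theorem, one might expect a finitely generated version of
Theorem~\ref{tuni}. There is none, even for the larger relation $\cp^*$.

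\begin{theorem}\label{tfg}
Let $S$ be a finitely generated semigroup. Then $\cp^*$ is universal in $S$ if and
only if $S$ is a finite rectangular band.
\end{theorem}
\begin{proof}
Suppose that $\cp^*$ is universal and $|S|>1$. Every element is $\cp$-related to a
different one, and so is a product of two elements of $S$. Fix a finite generating
set. Each generator $x$ then lies in $x'S$ for some generator $x'$. Iterating
until a generator repeats, we find $x_0,y\in S$ with
\begin{equation}\label{egen}
x\in x_0S^1\quad\text{and}\quad x_0=x_0y .
\end{equation}
By Lemmas~\ref{lasc} and~\ref{lbas}(2), every element of $S$ has finite ascent.
Dually, every element has finite descent. So $S$ is an epigroup by
Lemma~\ref{lbas}(1).

In an epigroup, $\cp^*$ is contained in $\ctr$, and if $\ctr$ is universal then
$ese=e$ for every idempotent $e$ and every $s$ \cite[Thms.~4.8 and~5.9]{AKKM}.
Thus all subgroups of $S$ are trivial, and $es$ and $se$ are idempotents. So the
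idempotents form an ideal $E$ that contains a power of every element. In
\eqref{egen} we have $x_0=x_0y^n$ for all $n$, so $x_0\in E$ and $x\in E$. Hence
$S=E$ is a rectangular band, and it is finite because it is finitely generated.
The converse is part of \cite[Thm.~5.10]{AKKM}.
\end{proof}

On the other hand, finite generation costs at most three additional classes. This
follows from Osin's theorem and the Rees matrix construction.

\begin{prop}\label{pfg}
Every countable semigroup $T$ embeds in a finitely generated monoid in which all
but at most three $\cp^*$-classes meet $T$.
\end{prop}
\begin{proof}
Let $G$ be an infinite finitely generated group with two conjugacy classes
\cite{Osin}. Choose a surjection $g\mapsto p_g$ from $G$ to $T^1$ with $p_1=1$.
Extend the multiplication of $G$ to $M=G\cup(G\times T^1\times G)$ by
\[
k(g,s,h)=(kg,s,h),\quad (g,s,h)k=(g,s,hk),\quad
(g,s,h)(g',s',h')=(g,sp_{hg'}s',h').
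\]
This is associative, and $s\mapsto(1,s,1)$ embeds $T^1$ in $M$. For $e=(1,1,1)$ we
have $ege=(1,p_g,1)$, so $M$ is generated by $G$ and $e$. Finally,
\[
(g,s,h)=(g,s,1)(1,1,h)\ \cp\ (1,1,h)(g,s,1)=(1,p_{hg}s,1).
\]
So a class that misses $T$ contains $e$ or one of the two classes of $G$.
\end{proof}

Applying this to the semigroup of Theorem~\ref{tmain}, we obtain the following.

\begin{cor}
Every countable semigroup embeds in a finitely generated monoid with one
$\cp^*$-class for each finite period and at most seven further classes.
\end{cor}

\section{Open problems}\label{spro}

Ascent and descent can drop in an extension when $S$ does not satisfy the
hypothesis of Corollary~\ref{cobs}. Adjacency in $S$ is then sufficient, but it
need not be necessary.

\begin{prob}
For an arbitrary semigroup, find a necessary and sufficient condition for two
elements to be $\cp$-related in some extension.
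\end{prob}

Our proof of Theorem~\ref{tmain} introduces elements of every period, whereas the
construction for groups introduces no new finite orders.

\begin{prob}
Does every semigroup whose elements have only finitely many periods embed in a
semigroup with finitely many $\cp^*$-classes?
\end{prob}

By Theorem~\ref{tfg}, a finitely generated semigroup without idempotents has at
least two $\cp^*$-classes.

\begin{prob}
Can such a semigroup have exactly two $\cp^*$-classes?
\end{prob}

\end{document}
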